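\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ddim}{Ddim}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\title{Equivariant embedding of infinite-dimensional dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
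We extend the equivariant Menger--N\"obeling theorem of Gutman, Levin and
Meyerovitch to infinite-dimensional spaces. Let a group $G$ act on a compact
metric space $X$. We prove that a generic continuous map $X\to[0,1]^r$ induces
an equivariant embedding into $([0,1]^r)^G$ in two situations. In the first, the
orbits grow subexponentially and Meyerovitch's dynamical dimension is less than
$r/2$. This sharp statement, proved by Shi for $G=\Z$, thus holds for $\Z^k$, for
nilpotent groups and for groups of intermediate growth, with no freeness or
marker assumption. In the second, $G$ is arbitrary, $X$ is countable-dimensional,
and the periodic points satisfy a dimension bound. We also show that without the
growth assumption the first statement fails for every countable non-amenable
group.
\end{abstract}

\maketitle

\section{Introduction}

Let a group $G$ act on a compact metric space $X$. A continuous function
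$f:X\to[0,1]^r$ induces the equivariant map
\[
f^G:X\to([0,1]^r)^G,\qquad f^G(x)=(f(gx))_{g\in G},
\]
into the \emph{$r$-cubical shift}. The embedding problem asks when $f$ can be
chosen so that $f^G$ is injective, and when a generic $f$ has this property. For
the trivial group, the Menger--N\"obeling theorem says that $\dim X<r/2$
suffices. Write
\[
(G,X)_N=\{x\in X:\ |Gx|\le N\}.
\]
Following work on $\Z$ and $\Z^k$ (see \cite{Jaw74,GQS18}), Gutman, Levin and
Meyerovitch \cite[Theorem 1.1]{GLM} proved that, for any group, $f^G$ is
generically an embedding provided that
\begin{equation}\label{eq:GLM}
\dim X<\infty\qquad\text{and}\qquad\dim(G,X)_N<\frac{rN}{2}\quad\text{for all }N\in\N.
\end{equation}
Our aim is to remove the assumption $\dim X<\infty$.

For infinite-dimensional $X$, mean dimension is a further obstruction
\cite{LW00}. The bound $\mdim<r/2$ guarantees an embedding for minimal
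$\Z$-actions \cite{GT20}, for $\Z^k$-actions with the marker property
\cite{GQT19}, and for free actions of amenable groups with the uniform Rokhlin
property and comparison \cite{Nar24}. In the last setting Gutman and Liu
\cite{GL26} showed that embeddings are generic. However, Dranishnikov and Levin
\cite{DL25} constructed a free $\Z$-action of mean dimension zero that embeds in
no cubical shift. Meyerovitch \cite{Mey26} then introduced the \emph{dynamical
dimension} $\Ddim(G,X)$, recalled in Subsection \ref{subsec:ddim}, which detects
this example. He proved, for every countable group, that if $\Ddim(G,X)<r/2$ then
$f^G$ is generically an isomorphism onto its image with respect to each invariant
measure, and is an embedding if the action is distal. Shi \cite{Shi26} proved
that for $G=\Z$ the same bound makes $f^G$ generically an embedding, with no
further hypothesis.

Our main result contains both Shi's theorem and the theorem of Gutman, Levin and
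Meyerovitch. For a non-empty finite set $S\subset G$ put
\[
\gamma_S(n)=\sup_{x\in X}|S^nx|,\qquad S^n=\{s_1\cdots s_n:\ s_i\in S\}.
\]
We say that $(G,X)$ has \emph{subexponential orbit growth} if
$\frac1n\log\gamma_S(n)\to0$ for every such $S$. A space is
\emph{countable-dimensional} if it is a countable union of zero-dimensional
subspaces, not necessarily closed.

\begin{theorem}\label{thm:main}
Let a group $G$ act on a compact metric space $X$, and let $r\in\N$. Suppose that
one of the following holds.
\begin{itemize}
\item[(A)] The action has subexponential orbit growth and $\Ddim(G,X)<\frac r2$.
\item[(B)] The space $X$ is countable-dimensional and
$\sup_{N\in\N}\frac1N\dim(G,X)_N<\frac r2$.
\end{itemize}
Then the functions $f$ for which $f^G:X\to([0,1]^r)^G$ is an embedding form a
dense $G_\delta$ subset of $C(X,[0,1]^r)$.
\end{theorem}

Condition \eqref{eq:GLM} implies (B), because under \eqref{eq:GLM} the supremum
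is over a sequence of numbers less than $r/2$ that tends to zero.

The growth condition in (A) holds for every action of a group whose finitely
generated subgroups have subexponential growth. Examples are all abelian,
nilpotent and locally finite groups, and the Grigorchuk groups. To our knowledge
case (A) is new already for $\Z^2$. Together with the results of \cite{Mey26}
recalled in Subsection \ref{subsec:ddim}, it immediately gives the following.

\begin{corollary}\label{cor:iff}
Let $G$ be a countable group whose finitely generated subgroups have
subexponential growth.
\begin{enumerate}
\item A $G$-system embeds in some cubical shift if and only if its dynamical
dimension $D$ is finite. The least possible $r$ then satisfies
$D\le r\le\lfloor2D\rfloor+1$.
\item If $(G,X)$ has the uniform Rokhlin property and $\mdim(G,X)<r/2$, then
$f^G$ is an embedding for generic $f\in C(X,[0,1]^r)$. Comparison need not be
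assumed.
\end{enumerate}
\end{corollary}

\begin{remark}
For every group, the constant $\frac12$ and the strict inequality in Theorem
\ref{thm:main} are optimal. Let $G$ act trivially on the $d$-skeleton $X$ of the
$(2d+2)$-simplex. The left-hand sides in (A) and (B) both equal $d$, while $X$
does not embed in $\R^{2d}$ by the van Kampen--Flores theorem.
\end{remark}

The statement one would most like to have is that $\Ddim(G,X)<r/2$ implies
generic embedding for every countable group. It is false, and it fails for each
non-amenable group.

\begin{theorem}\label{thm:nonamenable}
Let $G$ be a countable non-amenable group. There is a non-empty closed invariant
set $X_0\subset[0,1]^G$, carrying no invariant probability measure, with the
following property. For every $G$-system $X$ containing $X_0$ and every $r\in\N$,
the set of $f\in C(X,[0,1]^r)$ for which $f^G$ is not injective has non-empty
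interior.
\end{theorem}

This applies to $X=[0,1]^G$, whose dynamical dimension is $1$. It also applies to
$X_0$ with an isolated fixed point added, whose dynamical dimension is $0$.

\begin{remark}
Two questions are not settled here. We do not know whether $\Ddim(G,X)<r/2$
implies generic embedding for all amenable groups of exponential growth. In
particular, Theorem \ref{thm:main} does not contain the theorem of \cite{GL26}.
Nor do we know whether, for non-amenable groups, finite dynamical dimension
implies the mere existence of an embedding into some cubical shift.
\end{remark}

Case (A) is derived from an algebraic statement, our main auxiliary theorem. Let
$\Sigma_q\subset\R^q$ be the simplex of probability vectors. For $p\in\Sigma_q$
let $\kappa(p)$ be the number of non-zero coordinates of $p$ minus one.

\begin{theorem}\label{thm:aux}
Let $G$ act on $X$ and let $\phi:X\to\Sigma_q$ be a map. Let $\nu$ be a
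probability measure on $G$ whose support $E$ is finite and contains the identity,
and put $S=EE^{-1}$. Suppose that $a>0$ and $r,n\in\N$ satisfy
\begin{equation}\label{eq:average}
\sum_{h\in E}\nu(h)\,\kappa(\phi(hx))\le a\qquad\text{for all }x\in X,
\end{equation}
and
\begin{equation}\label{eq:growth}
2q\,\gamma_S(n)<\Big(\frac r{2a}\Big)^{n-1}.
\end{equation}
Put $m=2\gamma_S(n)$. Let $P_h:\R^q\to\R^r$, $h\in E$, be polynomial maps of
degree at most $m$. Assume that the coefficients of all monomials of degree at
most $m$, in all components of all the $P_h$, are algebraically independent over
$\Q$. Define
\begin{equation}\label{eq:code}
f(x)=\sum_{h\in E}P_h(\phi(hx)).
\end{equation}
Then $f^G(x)=f^G(y)$ implies $\phi(x)=\phi(y)$.
\end{theorem}

Passing to a simplex and perturbing by a convolution is the strategy of Shi
\cite{Shi26}. His perturbation is linear, and his analysis uses the order of
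$\Z$. Polynomial perturbations of partitions of unity were introduced into this
problem by Gutman and Liu \cite{GL26}, and have earlier roots in \cite{SYC91}.
The new ingredient is a pair of rank estimates for the additive form
\eqref{eq:code}. They show that a failure of injectivity forces exponential
growth, and they treat periodic and aperiodic points alike. Playing expansion
against subexponential growth is in the spirit of the comparison theorem of
Downarowicz and Zhang \cite{DZ23}.

\textbf{Structure of the paper:} Section \ref{sec:prelim} fixes definitions and
lists the results we quote. Section \ref{sec:subexp} deduces Theorem
\ref{thm:main}(A) from Theorem \ref{thm:aux} and proves Theorem
\ref{thm:nonamenable}. Section \ref{sec:countable} proves Theorem
\ref{thm:main}(B), by a separate argument. Theorem \ref{thm:aux} is proved in
Section \ref{sec:aux}.

\section{Preliminaries}\label{sec:prelim}

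\subsection{Standing notation}
A \textbf{$G$-system} $(G,X)$ is an action of a discrete group $G$, with identity
$e$, by homeomorphisms of a non-empty compact metric space $(X,d)$. The shift on
$K^G$ is given by $(gz)_h=z_{hg}$. We write $X^\Delta=\{(x,y)\in X^2:x\ne y\}$,
and $\pi_1,\pi_2:X^2\to X$ for the projections. The sets $(G,X)_N$ are closed,
and $X_\infty$ denotes the set of points with infinite orbit. We use the maximum
norm on $\R^r$ and the uniform norm on functions.

\subsection{Dimension}
By $\dim$ we mean covering dimension, with $\dim\emptyset=-1$. We use the
following form of the separation theorem \cite[Theorem 1.2.11]{Eng95}: if
$T\subset X$ and $\dim T\le0$, then every point of $X$ has arbitrarily small open
neighborhoods whose boundaries miss $T$. In Section \ref{sec:countable} we also
need the following special case of \cite[Theorem 1.5]{GLM}.

\begin{theorem}[Gutman--Levin--Meyerovitch]\label{thm:GLM}
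Let $A\subset X$ be compact and let $F\subset G$ be finite and non-empty. Suppose
that $\dim\{x\in A:|Fx|=k\}<rk/2$ for every $k\in\N$. Then for generic
$f\in C(X,[0,1]^r)$ the map $x\mapsto(f(gx))_{g\in F}$ is injective on $A$.
\end{theorem}

\subsection{Dynamical dimension}\label{subsec:ddim}
For a finite cover $\cV$ of $X$ let $\ord(\cV,x)=|\{V\in\cV:x\in V\}|-1$.
Following \cite{Mey26}, put
\[
\Ddim(G,X)=\sup_{\cU}\ \inf_{\cV\succ\cU}\ \sup_\mu\int_X\ord(\cV,x)\,d\mu(x).
\]
Here $\cU$ ranges over finite open covers, $\cV$ over finite open covers refining
$\cU$, and $\mu$ over invariant Borel probability measures. The value is
$-\infty$ if there are no such measures.

For countable $G$, dynamical dimension is monotone under embeddings, and that of
the $r$-cubical shift is $r$. For amenable $G$ it equals mean dimension whenever
the action has the uniform Rokhlin property. See \cite[Proposition 3.1, Theorems
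8.1 and 9.2]{Mey26}. These facts are not used in the proofs of the theorems.

\subsection{Genericity}\label{subsec:generic}
A property is \textbf{generic} if it holds on a comeagre subset of the complete
metric space $C(X,[0,1]^r)$. Let $L\subset X$ be closed. We say that $f$
\textbf{separates $(x,y)$ off $L$} if there is $g\in G$ with
\[
gx\notin L,\qquad gy\notin L,\qquad f(gx)\ne f(gy).
\]
This is an open condition on $(f,x,y)$. For $Z\subset X^\Delta$ let $\cG_L(Z)$ be
the set of $f$ that separate every pair of $Z$ off $L$. It is open when $Z$ is
compact. The map $f^G$ is an embedding exactly when $f$ lies in
\[
\cG_\emptyset(X^\Delta)=\bigcap_{k\in\N}\cG_\emptyset(Z_{1/k}),
\qquad Z_\epsilon=\{(x,y):d(x,y)\ge\epsilon\}.
\]
So the set in Theorem \ref{thm:main} is always a $G_\delta$.

\section{Embedding systems of subexponential growth into cubical shifts}
\label{sec:subexp}

\subsection{From invariant measures to orbit averages}
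The group in case (A) need not be amenable. We therefore replace F{\o}lner sets
by a random walk, using an entropy argument that goes back to Avez \cite{Ave74}.

\begin{lemma}\label{lem:average}
Suppose that $(G,X)$ has subexponential orbit growth. Let $\psi:X\to\R$ be
bounded and upper semicontinuous, with $\int\psi\,d\mu<a$ for every invariant
probability measure $\mu$. Then there is a finitely supported probability measure
$\nu$ on $G$ with $\nu(e)>0$ such that $\sum_h\nu(h)\psi(hx)<a$ for all $x\in X$.
\end{lemma}

\begin{proof}
The set $M$ of Borel probability measures $\mu$ with $\int\psi\,d\mu\ge a$ is
weak-$*$ compact and contains no invariant measure. Hence there is a finite set
$S\ni e$ such that no member of $M$ is fixed by all $s\in S$. Let $\sigma$ be the
uniform measure on $S$, and let $\nu_n=\frac1n\sum_{k=0}^{n-1}\sigma^{*k}$.

Suppose that no $\nu_n$ has the required property. Then for each $n$ there is
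$x_n\in X$ such that $\mu_n=\sum_h\nu_n(h)\delta_{hx_n}$ lies in $M$. Fix $n$ and
put $p_k=\sum_h\sigma^{*k}(h)\delta_{hx_n}$, so that
\[
\mu_n=\frac1n\sum_{k=0}^{n-1}p_k,\qquad p_{k+1}=\frac1{|S|}\sum_{s\in S}sp_k.
\]
Write $H$ for Shannon entropy and $D(\cdot\|\cdot)$ for relative entropy. Since
$H(sp_k)=H(p_k)$, Pinsker's inequality gives
\[
H(p_{k+1})-H(p_k)=\frac1{|S|}\sum_{s\in S}D(sp_k\|p_{k+1})
\ge\frac1{2|S|}\sum_{s\in S}\|sp_k-p_{k+1}\|_1^2.
\]
Sum over $k<n$ and use $H(p_n)\le\log\gamma_S(n)$. By the Cauchy--Schwarz
inequality, for every $s\in S$,
\[
\frac1n\sum_{k=0}^{n-1}\|sp_k-p_{k+1}\|_1
\le\Big(\frac{2|S|\log\gamma_S(n)}n\Big)^{1/2}.
\]
Applying this to $s$ and to $e$ shows that $\|s\mu_n-\mu_n\|_1\to0$. So a limit
point of $(\mu_n)$ is a member of $M$ fixed by all $s\in S$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem in case (A)}

\begin{proof}[Proof of Theorem \ref{thm:main}(A), assuming Theorem \ref{thm:aux}]
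By Subsection \ref{subsec:generic} it suffices to show that
$\cG_\emptyset(Z_\epsilon)$ is dense for each $\epsilon>0$. Functions with values
in $(0,1)^r$ are dense. Fix such a function $f_0$, and fix $\eta>0$ so small that
every $\R^r$-valued function within $2\eta$ of $f_0$ takes values in $[0,1]^r$.
Fix also $a>0$ with $\Ddim(G,X)<a<r/2$.

Choose a cover $\cV=\{V_1,\dots,V_q\}$ by non-empty open sets such that
$\int\ord(\cV,x)\,d\mu<a$ for all invariant $\mu$, and such that each $V_i$ has
diameter less than $\epsilon$ and each $f_0(V_i)$ has diameter less than $\eta$.
Let $\phi=(\phi_1,\dots,\phi_q):X\to\Sigma_q$ be a partition of unity with closed
supports $\supp\phi_i\subset V_i$. The function
$\psi=\sum_i1_{\supp\phi_i}-1$ is upper semicontinuous, and
\[
\kappa(\phi(x))\le\psi(x)\le\ord(\cV,x).
\]
Lemma \ref{lem:average} therefore provides a measure $\nu$ satisfying
\eqref{eq:average}. Let $E$ be its support and $S=EE^{-1}$. Since $r/2a>1$ and
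the orbits grow subexponentially, \eqref{eq:growth} holds for some $n$. Put
$m=2\gamma_S(n)$.

Pick $x_i\in V_i$ and define the linear map $\Lambda(p)=\sum_ip_if_0(x_i)$. Then
$\|\Lambda\circ\phi-f_0\|<\eta$. Vectors with algebraically independent
coordinates are dense in every Euclidean space. So we can choose $(P_h)_{h\in E}$
as in Theorem \ref{thm:aux}, with $P_e$ so close to $\Lambda$ and the other $P_h$
so close to $0$ that the function $f$ in \eqref{eq:code} satisfies
$\|f-f_0\|<2\eta$. In particular $f\in C(X,[0,1]^r)$.

If $f^G(x)=f^G(y)$, then $\phi(x)=\phi(y)$ by Theorem \ref{thm:aux}. Hence $x$
and $y$ lie in a common $V_i$, and $d(x,y)<\epsilon$. Thus
$f\in\cG_\emptyset(Z_\epsilon)$.
\end{proof}

\subsection{Failure for non-amenable groups}
Non-amenable groups admit surjective cellular automata with large fibers; see
\cite{OW87,Bar19}. We construct such a map and check that its fibers survive
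perturbation.

\begin{proof}[Proof of Theorem \ref{thm:nonamenable}]
By Tarski's theorem there are a finite set $S\subset G$ and injective maps
$b_0,b_1:G\to G$ with disjoint images such that $b_i(g)\in Sg$ for all $g$; see
\cite[Section 4.9]{CC10}. For $z=(z_{g,0},z_{g,1})_{g\in G}\in(S\times S)^G$ put
$b_i^z(g)=z_{g,i}\,g$. Then
\begin{equation}\label{eq:cocycle}
b_i^{gz}(h)\,g=b_i^z(hg).
\end{equation}
Let $Y$ be the set of $z$ for which $(g,i)\mapsto b_i^z(g)$ is injective on
$G\times\{0,1\}$. It is non-empty, closed and invariant.

For each $i$, the sets $Y_{s,i}=\{z\in Y:z_{e,i}=s\}$, $s\in S$, partition $Y$.
Their translates $sY_{s,i}=\{z\in Y:b_i^z(s^{-1})=e\}$ are pairwise disjoint as
$(s,i)$ ranges over $S\times\{0,1\}$. So $Y$ has no invariant probability
measure, and neither does $X_0=Y\times[0,1]^G$. Since $S\times S\times[0,1]$
embeds in $[0,1]$, we may regard $X_0$ as a subsystem of $[0,1]^G$.

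For $z\in Y$, the maps $\beta_j^z=(b_1^z)^j\circ b_0^z$, $j\ge0$, are injective
and have pairwise disjoint images. Define a continuous function
$f_0:X_0\to[0,1]^r$ by
\[
f_0(z,\xi)_j=\xi_{\beta_j^z(e)},\qquad1\le j\le r.
\]
By \eqref{eq:cocycle}, $f_0(g(z,\xi))_j=\xi_{\beta_j^z(g)}$ for all $g$. Extend
$f_0$ continuously to $X$.

Let $f\in C(X,[0,1]^r)$ satisfy $\|f-f_0\|<\frac12$, and fix $z\in Y$. For
$t\in\{0,1\}$ define $\Psi_t:[0,1]^G\to[0,1]^G$ by
\[
\Psi_t(\xi)_{\beta_j^z(g)}=\tfrac12+f_0(g(z,\xi))_j-f(g(z,\xi))_j
\qquad(g\in G,\ 1\le j\le r),
\]
with all other coordinates equal to $t$. This is a continuous self-map of the
Hilbert cube, so it has a fixed point $\xi^t$ by Schauder's theorem. The fixed
point equation says that $f(g(z,\xi^t))_j=\frac12$ for all $g$ and $j$. Hence
$f^G(z,\xi^0)=f^G(z,\xi^1)$. But $\xi^0$ and $\xi^1$ differ at the coordinate
$\beta_0^z(e)$.
\end{proof}

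\section{Embedding countable-dimensional systems}\label{sec:countable}

Throughout this section $G$ is arbitrary and (B) holds. Fix $c\in(0,\frac12)$
such that
\begin{equation}\label{eq:slack}
\dim(G,X)_N<(1-2c)\frac{rN}2\qquad\text{for all }N\in\N.
\end{equation}
The proof is a descent. At each step we reserve a small part of $X$ for a
perturbation, and use it to separate all pairs except those lying over a
boundary that avoids a prescribed zero-dimensional set.

\subsection{Small sets and negligible sets}

\begin{definition}
A closed set $L\subset X$ is \textbf{small} if there is a finitely supported
probability measure $\nu$ on $G$ with $\sum_h\nu(h)1_L(hx)<c$ for all $x\in X$. A
set $Z\subset X^\Delta$ is \textbf{$L$-negligible} if $\cG_L(Z)$ is comeagre.
\end{definition}

The empty set is small, and so is every closed subset of a small set. Subsets and
countable unions of $L$-negligible sets are $L$-negligible. By the Lindel\"of
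property, a set that is locally $L$-negligible is $L$-negligible. A compact set
$Z$ is $L$-negligible if and only if $\cG_L(Z)$ is dense.

\begin{lemma}\label{lem:small}
Let $L$ be small.
\begin{enumerate}
\item For all $x,y\in X$ there is $g\in G$ with $gx,gy\notin L$.
\item Every finite orbit $O$ satisfies $|L\cap O|<c|O|$.
\item Every finite set $P\subset X_\infty$ has an open neighborhood $U$ such that
$L\cup\overline U$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ witness that $L$ is small, and let $E$ be its support. Part (1) holds
because $2c<1$. Part (2) follows by summing the defining inequality over
$x\in O$.

For (3), choose $\ell\in\N$ with $\max_x\sum_h\nu(h)1_L(hx)+1/\ell<c$. By
Neumann's separation lemma \cite{Neu76}, a finite set of points with infinite
orbits can be translated off any given finite set. So there are
$g_1,\dots,g_\ell\in G$ for which the sets $g_i^{-1}E^{-1}P$ are pairwise
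disjoint. The sets $g_i^{-1}E^{-1}\overline U$ are then pairwise disjoint for a
sufficiently small neighborhood $U$ of $P$. Put
$\nu'=\frac1\ell\sum_i\sum_h\nu(h)\delta_{hg_i}$. The $\nu'$-averages of $1_L$
are averages of its $\nu$-averages, and the $\nu'$-averages of $1_{\overline U}$
are at most $1/\ell$. So $\nu'$ witnesses that $L\cup\overline U$ is small.
\end{proof}

\begin{lemma}\label{lem:periodic}
If $L$ is small, then the set of pairs in $X^\Delta$ whose two points have finite
orbits is $L$-negligible.
\end{lemma}

\begin{proof}
Let $(x_1,x_2)\in X^\Delta$ with $|Gx_j|=N_j<\infty$. It suffices to find an
$L$-negligible neighborhood of this pair in $(G,X)_{N_1}\times(G,X)_{N_2}$.

The diagonal orbit of $(x_1,x_2)$ is finite, and projects onto each $Gx_j$ with
fibers of equal size. By Lemma \ref{lem:small}(2), a proportion greater than
$1-2c$ of its elements have both coordinates outside $L$. Hence there is a finite
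set $F\subset G$ with
\[
Fx_j\cap L=\emptyset,\qquad|Fx_j|>(1-2c)N_j\qquad(j=1,2).
\]
These two conditions persist on disjoint compact neighborhoods $A_j$ of $x_j$ in
$(G,X)_{N_j}$. Put $A=A_1\cup A_2$. If the set $\{x\in A:|Fx|=k\}$ meets $A_j$,
then $k>(1-2c)N_j$, and so $\dim A_j<rk/2$ by \eqref{eq:slack}. Thus Theorem
\ref{thm:GLM} applies to $A$ and $F$. It shows that a generic $f$ separates every
pair of $A_1\times A_2$ off $L$.
\end{proof}

\subsection{The descent step}

\begin{lemma}\label{lem:descent}
Let $L$ be small, and let $Z\subset X^\Delta$ be compact and not $L$-negligible.
Let $T_1,T_2\subset X$ have dimension at most zero. Then there are a small set
$L'$, a compact set $Z'\subset Z$ that is not $L'$-negligible, and $j\in\{1,2\}$,
such that $\pi_j(Z')\cap T_j=\emptyset$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We find a compact set $Z_0\subset Z$ that is not $L$-negligible,
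an open set $U$, and finitely many pairs $(g_i,j_i)\in G\times\{1,2\}$, with two
properties.
\begin{itemize}
\item[(a)] The set $L'=L\cup\overline U$ is small, and the sets
$g_i\pi_{j_i}(Z_0)$ are pairwise disjoint subsets of $U$.
\item[(b)] If $z\in Z_0$ and the values $f(g_i\pi_{j_i}(z))$ are pairwise
distinct, then $f$ separates $z$ off $L$.
\end{itemize}

Suppose first that $Z_1=Z\cap((G,X)_N\times X)$ is not $L$-negligible for some
$N$. By Lemma \ref{lem:periodic}, neither is $Z_1\cap(X\times X_\infty)$. So there
is $(x,y)\in Z_1$, with $y\in X_\infty$, that has no $L$-negligible neighborhood
in $Z_1$. Using Lemma \ref{lem:small}(1) and (3), choose $g_0,\dots,g_N$
successively so that
\[
g_ix,\ g_iy\notin L\cup\{g_0y,\dots,g_{i-1}y\}.
\]
Put $j_i=2$ for all $i$, and take $U$ from Lemma \ref{lem:small}(3) with
$P=\{g_0y,\dots,g_Ny\}$. Let $Z_0$ be a compact neighborhood of $(x,y)$ in $Z_1$,
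chosen so that (a) holds and $g_ix',g_iy'\notin L$ for all $(x',y')\in Z_0$ and
all $i$. For $(x',y')\in Z_0$, two of the $N+1$ points $g_ix'$ coincide. So if the
values $f(g_iy')$ are pairwise distinct, then $f(g_ix')\ne f(g_iy')$ for some
$i$. This is (b). The case where $Z\cap(X\times(G,X)_N)$ is not $L$-negligible is
symmetric.

In the remaining case $Z\cap(X_\infty\times X_\infty)$ is not $L$-negligible. So
it contains a pair $(x,y)$ with no $L$-negligible neighborhood in $Z$. Choose $g$
with $gx,gy\notin L$, and take $U$ from Lemma \ref{lem:small}(3) with
$P=\{gx,gy\}$. Use the two pairs $(g,1)$ and $(g,2)$. Then (a) and (b) hold for
every sufficiently small compact neighborhood $Z_0$ of $(x,y)$ in $Z$.

\emph{Step 2.} Suppose that the conclusion of the lemma fails for this $L'$. We
show that $\cG_L(Z_0)$ is dense, which contradicts the choice of $Z_0$.

Let $f_0\in C(X,[0,1]^r)$ and $\eta>0$. For $j=1,2$ cover $X$ by finitely many
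open sets whose boundaries miss $T_j$, and on which every $f_0\circ g_i$ varies
by less than $\eta$. Let $W_j$ be the union of these boundaries. Then
$X\setminus W_j$ is a disjoint union of finitely many open sets, which we call
$j$-cells, each contained in a member of the cover. By our supposition both sets
$Z_0\cap\pi_j^{-1}(W_j)$ are $L'$-negligible. So there is $f_1$ with
$\|f_1-f_0\|<\eta$ that separates all pairs in these two sets off $L'$.

Let $Z_*$ be the set of pairs in $Z_0$ that $f_1$ does not separate off $L'$. It
is compact, and $\pi_j(Z_*)\cap W_j=\emptyset$ for $j=1,2$. Consider the non-empty
sets of the form
\[
g_i\big(\pi_{j_i}(Z_*)\cap C\big),\qquad C\text{ a }j_i\text{-cell}.
\]
They are finitely many pairwise disjoint compact subsets of $U$, and $f_1$ varies
by less than $3\eta$ on each. By the Tietze extension theorem there is
$f\in C(X,[0,1]^r)$, equal to $f_1$ outside $U$ and with $\|f-f_1\|\le4\eta$,
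that is constant on each of these sets and takes distinct values on distinct
sets.

Since $U\subset L'$, the function $f$ still separates the pairs of
$Z_0\setminus Z_*$ off $L'$, hence off $L$. By (b) it separates the pairs of
$Z_*$ off $L$. So $f\in\cG_L(Z_0)$ and $\|f-f_0\|<5\eta$.
\end{proof}

\subsection{Proof of the main theorem in case (B)}

\begin{proof}[Proof of Theorem \ref{thm:main}(B)]
Write $X=\bigcup_{n\in\N}Q_n$ with $\dim Q_n\le0$. For non-empty $Z\subset X^2$
let $n_j(Z)$ be the least $n$ such that $Q_n$ meets $\pi_j(Z)$.

Suppose that the theorem fails. Then some compact set $Z^{(0)}\subset X^\Delta$
is not $\emptyset$-negligible. Apply Lemma \ref{lem:descent} repeatedly, starting
from $L=\emptyset$ and taking $T_j=Q_{n_j(Z^{(k)})}$ at the $k$-th step. This
gives non-empty compact sets $Z^{(0)}\supset Z^{(1)}\supset\cdots$ along which
$n_1+n_2$ is strictly increasing. Take $(x,y)\in\bigcap_kZ^{(k)}$, with
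$x\in Q_i$ and $y\in Q_{i'}$, say. Then $n_1(Z^{(k)})+n_2(Z^{(k)})\le i+i'$ for
all $k$, a contradiction.
\end{proof}

\section{The main auxiliary theorem}\label{sec:aux}

\subsection{Overview of the proof}
We keep the notation of Theorem \ref{thm:aux}. Fix $x,y\in X$ with
$f^G(x)=f^G(y)$, and put $u_g=\phi(gx)$ and $v_g=\phi(gy)$. For $p\in\Sigma_q$
and $g\in G$ let
\[
w_p(g)=1_{\{u_g=p\}}-1_{\{v_g=p\}}.
\]
For a finite set $A\subset G$ define
\[
V(A)=\{p\in\Sigma_q:\ w_p(g)\ne0\text{ for some }g\in A\},
\qquad\tau(A)=\sum_{p\in V(A)}\kappa(p).
\]
Thus $V(A)$ consists of the points $u_g,v_g$ with $g\in A$ and $u_g\ne v_g$, each
counted once. The number $\tau(A)$ counts the real parameters needed to describe
them. Both are monotone in $A$.

The terms of \eqref{eq:code} with $u_{hg}=v_{hg}$ cancel in the difference
$f(gx)-f(gy)$. So for every finite set $\Phi\subset G$,
\begin{equation}\label{eq:system}
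\sum_{h\in E}\ \sum_{p\in V(E\Phi)}w_p(hg)\,P_h(p)=0\qquad(g\in\Phi).
\end{equation}
Let $M_\Phi$ be the matrix with rows $g\in\Phi$, columns
$(h,p)\in E\times V(E\Phi)$, and entries $w_p(hg)$. Let $\rho(\Phi)$ be its rank.
We bound $\rho(\Phi)$ from above and from below in terms of $\tau$. Comparing the
two bounds will show that $\tau$ grows exponentially unless $\phi(x)=\phi(y)$.

\subsection{Two rank estimates}

\begin{lemma}\label{lem:upper}
If $|V(E\Phi)|\le m$, then $r\rho(\Phi)\le\tau(E\Phi)$.
\end{lemma}

\begin{proof}
Let $K\subset\R$ be the field generated by the coordinates of the points of
$V(E\Phi)$. The non-zero coordinates of a point $p\in\Sigma_q$ number
$\kappa(p)+1$ and sum to $1$. So $K$ has transcendence degree at most
$\tau(E\Phi)$ over $\Q$.

Let $\theta\in\R^D$ be the vector of all coefficients of the $P_h$. We regard
\eqref{eq:system} as a homogeneous linear system over $K$ satisfied by $\theta$.
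Polynomials of degree at most $m$ take arbitrary values at any $m$ or fewer
distinct points. Hence the evaluation map
\[
\R^D\to(\R^r)^{E\times V(E\Phi)},\qquad(Q_h)_h\mapsto(Q_h(p))_{h,p},
\]
defined on all tuples of polynomial maps of degree at most $m$, is onto. The
system \eqref{eq:system} is this map followed by $M_\Phi$, applied in each of the
$r$ components. So its rank is $r\rho(\Phi)$.

By Gaussian elimination over $K$, some $r\rho(\Phi)$ coordinates of $\theta$ are
$K$-linear combinations of the others. Therefore $K(\theta)$ has transcendence
degree at most $\tau(E\Phi)+D-r\rho(\Phi)$ over $\Q$. That degree is at least
$D$, because the coordinates of $\theta$ are algebraically independent.
\end{proof}

\begin{lemma}\label{lem:lower}
For every finite set $\Phi\subset G$,
\[
\sum_{h\in E}\nu(h)\,\tau(h\Phi)\le2a\,\rho(\Phi).
\]
\end{lemma}

\begin{proof}
Choose $B\subset\Phi$ indexing a basis of the row space of $M_\Phi$, so that
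$|B|=\rho(\Phi)$. A column that vanishes in the rows of $B$ vanishes identically.
If $p\in V(h\Phi)$, then the column $(h,p)$ is non-zero. So $w_p(hg)\ne0$ for
some $g\in B$, and then $p\in\{u_{hg},v_{hg}\}$. It follows that
\[
\tau(h\Phi)\le\sum_{g\in B}\big(\kappa(u_{hg})+\kappa(v_{hg})\big)\qquad(h\in E).
\]
Average over $h$ with respect to $\nu$, and apply \eqref{eq:average} at the
points $gx$ and $gy$ for each $g\in B$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:aux}]
Suppose that $\phi(x)\ne\phi(y)$. Since $e\in E$, we have
$E\subset S\subset S^2\subset\cdots$. Moreover
$V(S^n)\subset\phi(S^nx)\cup\phi(S^ny)$, so
\begin{equation}\label{eq:count}
|V(S^n)|\le2\gamma_S(n)=m,\qquad\tau(S^n)\le2q\,\gamma_S(n).
\end{equation}
In particular Lemma \ref{lem:upper} applies whenever $E\Phi\subset S^n$.

First take $\Phi=\{e\}$. The entry of $M_\Phi$ in the column $(e,u_e)$ is $1$, so
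$\rho(\Phi)=1$. Lemma \ref{lem:upper} gives $\tau(S)\ge\tau(E)\ge r\ge1$.

Next let $1\le k<n$ and take $\Phi=E^{-1}S^k$. Then $h\Phi\supset S^k$ for every
$h\in E$, and $E\Phi=S^{k+1}$. Lemmas \ref{lem:lower} and \ref{lem:upper} give
\[
\tau(S^k)\le\sum_{h\in E}\nu(h)\tau(h\Phi)\le2a\,\rho(\Phi)
\le\frac{2a}r\,\tau(S^{k+1}).
\]
Hence $\tau(S^n)\ge(r/2a)^{n-1}$. Together with \eqref{eq:count}, this
contradicts \eqref{eq:growth}.
\end{proof}

\begin{thebibliography}{GQT19}

\bibitem[Ave74]{Ave74}
A.~Avez, \emph{Th\'eor\`eme de Choquet--Deny pour les groupes \`a croissance non
exponentielle}, C. R. Acad. Sci. Paris S\'er. A 279 (1974), 25--28.

\bibitem[Bar19]{Bar19}
L.~Bartholdi, \emph{Amenability of groups is characterized by Myhill's theorem},
with an appendix by D.~Kielak, J. Eur. Math. Soc. 21 (2019), 3191--3197.

\bibitem[CC10]{CC10}
T.~Ceccherini-Silberstein and M.~Coornaert, \emph{Cellular Automata and Groups},
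Springer, 2010.

\bibitem[DL25]{DL25}
A.~Dranishnikov and M.~Levin, \emph{A free $\Z$-action by isometries on a compact
metric space which is not embeddable into a cubical shift}, arXiv:2508.14628.

\bibitem[DZ23]{DZ23}
T.~Downarowicz and G.~Zhang, \emph{Symbolic extensions of amenable group actions
and the comparison property}, Mem. Amer. Math. Soc. 281 (2023).

\bibitem[Eng95]{Eng95}
R.~Engelking, \emph{Theory of Dimensions, Finite and Infinite}, Heldermann, 1995.

\bibitem[GL26]{GL26}
Y.~Gutman and C.~Liu, \emph{Generic sharp shift embedding for amenable group
actions with the uniform Rokhlin property and comparison}, arXiv:2609.31735.

\bibitem[GLM23]{GLM}
Y.~Gutman, M.~Levin and T.~Meyerovitch, \emph{Equivariant embedding of
finite-dimensional dynamical systems}, arXiv:2305.17717.

\bibitem[GQS18]{GQS18}
Y.~Gutman, Y.~Qiao and G.~Szab\'o, \emph{The embedding problem in topological
dynamics and Takens' theorem}, Nonlinearity 31 (2018), 597--620.

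\bibitem[GQT19]{GQT19}
Y.~Gutman, Y.~Qiao and M.~Tsukamoto, \emph{Application of signal analysis to the
embedding problem of $\Z^k$-actions}, Geom. Funct. Anal. 29 (2019), 1440--1502.

\bibitem[GT20]{GT20}
Y.~Gutman and M.~Tsukamoto, \emph{Embedding minimal dynamical systems into
Hilbert cubes}, Invent. Math. 221 (2020), 113--166.

\bibitem[Jaw74]{Jaw74}
A.~Jaworski, \emph{The Kakutani--Beboutov theorem for groups}, Ph.D. thesis,
University of Maryland, 1974.

\bibitem[LW00]{LW00}
E.~Lindenstrauss and B.~Weiss, \emph{Mean topological dimension}, Israel J. Math.
115 (2000), 1--24.

\bibitem[Mey26]{Mey26}
T.~Meyerovitch, \emph{A new notion of dimension for dynamical systems and shift
embeddability}, arXiv:2601.13161.

\bibitem[Nar24]{Nar24}
P.~Naryshkin, \emph{URP, comparison, mean dimension, and sharp shift
embeddability}, preprint, 2024.

\bibitem[Neu76]{Neu76}
P.~M.~Neumann, \emph{The structure of finitary permutation groups}, Arch. Math.
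27 (1976), 3--17.

\bibitem[OW87]{OW87}
D.~Ornstein and B.~Weiss, \emph{Entropy and isomorphism theorems for actions of
amenable groups}, J. Analyse Math. 48 (1987), 1--141.

\bibitem[Shi26]{Shi26}
R.~Shi, \emph{A sharp embedding theorem for topological dynamical systems},
arXiv:2609.05664.

\bibitem[SYC91]{SYC91}
T.~Sauer, J.~A.~Yorke and M.~Casdagli, \emph{Embedology}, J. Stat. Phys. 65
(1991), 579--616.

\end{thebibliography}

\end{document}
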